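\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\bH}{\mathbf H}\newcommand{\bN}{\mathbf N}
\newcommand{\sfa}{\mathsf a}\newcommand{\sfb}{\mathsf b}\newcommand{\sfh}{\mathsf h}
\newcommand{\sfk}{\mathsf k}\newcommand{\sfq}{\mathsf q}\newcommand{\sfr}{\mathsf r}
\newcommand{\Hf}{H_{\mathrm f}}\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\dd}{\,\mathrm d}\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}\newcommand{\ph}{\varphi}
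\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\spec}{spec}\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Ground States of Ohmic Generalized Spin-Boson Models]
{Ground States of Ohmic Generalized Spin-Boson Models\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the ground states of a finite dimensional quantum system which is
coupled through one observable to an Ohmic Bose field, at every coupling strength
and without positivity or symmetry assumptions. We prove that a finite, non-empty
family of coherent representations carries ground states, and that every ground
state in any representation of finite energy decomposes into these. As an
application, we obtain criteria for the existence of a ground state in Fock space
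which are both necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

A quantum system coupled to massless bosons may bind infinitely many soft quanta,
in which case its Hamiltonian has no ground state in Fock space. According to
Bloch and Nordsieck \cite{BN}, the soft cloud should be coherent, so that a ground
state reappears once the field is shifted by a classical function. When the
singular part of the coupling is a scalar, as in the confined Nelson model, the
shift is known in advance and this is a theorem for all couplings \cite{Ar,DG}.

In the generalized spin-boson model $H=A+\Hf+B\ph(\nu)$ of Arai and Hirokawa
\cite{AH}, the matrices $A$ and $B$ need not commute. The source of the cloud then
fluctuates on all time scales, and there are phase transitions. Ground states exist
if the coupling is infrared regular \cite{Ge}. The physical coupling in three
dimensions, called Ohmic, is not, and for it most results concern the symmetric
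two-level system. That system has a ground state at small coupling
\cite{HH,BBKM,HHS,Hi} and none at large coupling \cite{BHKP}, and its zero
temperature limits of thermal states were analyzed by Spohn \cite{Sp}. Beyond
perturbation theory, these works rest on the correspondence with a ferromagnetic
Ising model.

For general matrices, conditions for the absence of ground states were given in
\cite{AHH}. Recently, Hinrichs and Polzer \cite{HP} applied a Wiener-type theorem
to models in which $A$ is stoquastic in an eigenbasis of $B$. They showed that a
ground state exists if the boson number stays bounded as an infrared
regularization is removed, or if correlations decay fast enough, and that a form
of long range order excludes it. This leaves a gap between the criteria for
existence and for absence; for the two-level system, the sharpness of such
criteria is posed as a problem in \cite{BHKP}. It also leaves open whether the
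Bloch--Nordsieck picture is correct when $H$ has no ground state.

We answer both questions for the Ohmic coupling, for arbitrary Hermitian $A$ and
$B$. Finitely many coherent shifts, and at least one, produce a ground state, and
there are no other ground states of finite energy. Moreover, $H$ itself has a
ground state if and only if the regularized boson number grows more slowly than a
logarithm, and if and only if some minimizing sequence has no long range order.
No parameter values are excluded. In particular, the results hold at
Kosterlitz--Thouless points. They are stated in Section~\ref{sec:results}.

The proof has three parts. (1) We use the locality of the field to show that every
model enters a perturbative regime at low energies (Section~\ref{sec:local}).
(2) In this regime we derive a matrix version of the flow equations of Anderson,
Yuval and Hamann \cite{AYH} and Cardy \cite{Ca}, with errors small enough to
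control the marginal case (Section~\ref{sec:flow}). (3) We deduce that the
deviations from a coherent cloud are square summable over the energy scales
(Section~\ref{sec:gs}).

\section{A Bloch--Nordsieck-Type Theorem}\label{sec:results}

Let $A,B$ be self-adjoint operators on a finite dimensional Hilbert space $\cH$.
Let $\cF$ be the bosonic Fock space over $L^2(0,\infty)$, with vacuum $\Omega$,
field energy $\Hf=\dG(k)$, number operator $\bN$ and fields $\ph(f)=a(f)+a(f)^*$.
We assume throughout that the coupling function $\nu\in L^2(0,\infty)$ is
\emph{Ohmic}:
\begin{equation}\label{eq:ohmic}
\nu(k)=\sqrt k\,r(k),\qquad r\ge0,\qquad r\in C^2([0,k_0])\text{ for some }k_0>0,
\qquad \alpha\coloneqq r(0)^2>0 .
\end{equation}
We set
\[
H\coloneqq A+\Hf+B\ph(\nu),\qquad E\coloneqq\inf\spec H,\qquad
m_\lambda\coloneqq\int_0^\lambda r(k)^2\dd k ,
\]
and note that $m_\lambda=\alpha\lambda+O(\lambda^2)$. Up to a decoupled free field,
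this includes bosons in $\R^3$ with dispersion $|k|$ and square integrable coupling
function $\theta(k)|k|^{-1/2}$, where the cutoff $\theta$ is smooth and non-zero
near the origin.

Formally replacing $a(k)$ by $a(k)-\beta\nu(k)/k$, with $\beta\in\R$, turns $H$ into
\[
H^\beta\coloneqq A-2\beta m_\infty B+\beta^2m_\infty+\Hf+(B-\beta)\ph(\nu).
\]
The shifted operators define the \emph{coherent representation} $\cG_\beta$ of the
canonical commutation relations. These representations are irreducible and, since
$\nu/k\notin L^2$, mutually inequivalent.

More generally, consider a representation $\cG$ of the Weyl relations over
$\bigcup_{\lambda>0}L^2(\lambda,\infty)$. We say that $\cG$ has \emph{finite energy}
if its restriction to each $L^2(\lambda,\infty)$ is a multiple of the Fock
representation and the form $\Hf\coloneqq\sup_\lambda\dG(k\1_{k>\lambda})$ is densely
defined. The bound $\|a(f)\chi\|\le\|f/\sqrt k\|\,\|\Hf^{1/2}\chi\|$ then defines
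$H_\cG\coloneqq A+\Hf+B\ph(\nu)$ as a form sum on $\cH\otimes\cG$. We have
$H_{\cG_\beta}=H^\beta$, and we will see below that $\inf\spec H_\cG=E$ for every $\cG$.

\begin{thm}\label{thm:main}
There is a finite non-empty set $\Sigma\subset\R$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $H^\beta$ has a ground state if and only if $\beta\in\Sigma$. Its ground state
space is finite dimensional.
\item Let $\cG$ have finite energy and let $P$ be the projection onto
$\ker(H_\cG-E)$. The spectrum of $PBP$ on $\ran P$ is contained in $\Sigma$. Every
$\Phi\in\ran P$ with $PB\Phi=\beta\Phi$ lies in a subrepresentation which is a
multiple of $\cG_\beta$.
\item Every unit vector $\Phi$ as in {\upshape(ii)} satisfies
\[
\ip{(B-\beta)\Phi,e^{-t(H_\cG-E)}(B-\beta)\Phi}\le\frac C{\log t},\qquad t\ge2 .
\]
If $\alpha(\beta'-\beta'')^2\ne2$ for all $\beta',\beta''\in\Sigma$, the right hand
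side can be replaced by $Ct^{-c}$ with $c>0$.
\item $\inf\spec(H+hB)=E+\min_{\beta\in\Sigma}h\beta+o(h)$ as $h\to0$.
\end{enumerate}
\end{thm}

We think of $\Sigma$ as the set of phases. By (iv), its extreme points are the
one-sided derivatives at $0$ of the concave function $h\mapsto\inf\spec(H+hB)$. If
this function is differentiable at $0$, then $H$ has a ground state exactly when the
derivative vanishes. In general we have the following criteria. Let $\phi_\tau$ be
any normalized ground state of the massive operator $H+\tau\bN$, $\tau>0$.

\begin{thm}\label{thm:criteria}
We have
\begin{equation}\label{eq:number}
\lim_{\tau\downarrow0}\frac{\ip{\phi_\tau,\bN\phi_\tau}}{\log(1/\tau)}
=\alpha\min_{\beta\in\Sigma}\beta^2 ,
\end{equation}
and the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $H$ has a ground state.
\item The limit \eqref{eq:number} vanishes.
\item There are unit vectors $\Psi_j$ with $\ip{\Psi_j,H\Psi_j}\to E$ and
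$\lim_{t\to\infty}\liminf_{j\to\infty}\ip{B\Psi_j,e^{-t(H-E)}B\Psi_j}=0$.
\end{enumerate}
\end{thm}

\begin{rem}
The sufficient conditions in \cite[Cor.~5.2, 5.7]{HP} require stoquasticity
together with a bounded boson number or a rate of decay of correlations. On the
other hand, they apply to non-Ohmic couplings as well, about which we claim nothing.
\end{rem}

\begin{rem}
The relation $\alpha(\beta'-\beta'')^2=2$ describes a Kosterlitz--Thouless point.
There, the rate $1/\log t$ in (iii) is the one predicted for the inverse square
Ising chain \cite{BCRS}. We do not prove a matching lower bound. At this rate the
expected boson number of the ground state of $H^\beta$ would be infinite, which is
why our existence proof avoids bounding it.
\end{rem}

Both theorems are proven in Section~\ref{sec:gs}. The rest of this section fixes
notation. Constants $C$ depend only on $A,B,\nu$ unless a subscript indicates
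otherwise.

\subsection{Hard and Soft Bosons}
For $\sigma>0$ we regularize $H$ by
\[
H_\sigma\coloneqq A+\dG(\omega_\sigma)+B\ph(\sqrt{\omega_\sigma}\,r),\qquad
\omega_\sigma(k)\coloneqq\max(k,\sigma).
\]
Unlike a sharp cutoff, this leaves the energy $-b^2m_\infty$ of a static source of
strength $b$ unchanged, and hence favors no phase. The importance of this static
term is known from the numerical renormalization group \cite{VBGA}.

Let $0<\lambda\le1$. We call the modes $k>\lambda$ \emph{hard} and the others
\emph{soft}. Let $K_\lambda$ be the operator $H$ built from the hard modes alone. It
acts on $\cH\otimes\cF(L^2(\lambda,\infty))$, whose elements we call hard vectors.
We call $\bH$ \emph{$\lambda$-admissible} if $\bH=H_\sigma$ with $\sigma\le\lambda$,
or $\bH=H_\cG$. With $\omega=\omega_\sigma$ or $\omega=k$, respectively,
\[
\bH=K_\lambda+S+B\ph_<,\qquad S\coloneqq\int_0^\lambda\omega\,a(k)^*a(k)\dd k,\qquad
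\ph_<\coloneqq\ph(\sqrt\omega\,r\1_{k<\lambda}).
\]
For $b\in\R$ let
\[
S_b\coloneqq S+b\ph_<+b^2m_\lambda
=\int_0^\lambda\omega\,\big(a(k)+br/\sqrt\omega\big)^*\big(a(k)+br/\sqrt\omega\big)\dd k .
\]
Then $\inf\spec S_b=0$, as one sees by putting the modes in $(\lambda',\lambda)$ into
a coherent state and letting $\lambda'\to0$. If $\bH=H_\sigma$, then $S_b$ has a
coherent ground state $\Omega_b$ and spectral gap $\sigma$. The usual estimates give
\begin{equation}\label{eq:soft}
\pm B\ph_<\le sS+\|B\|^2m_\lambda/s\quad(s>0),\qquad
\|\ph_<\chi\|^2\le C\lambda\ip{\chi,(S+\lambda)\chi}.
\end{equation}
Hence $|\inf\spec\bH-\inf\spec K_\lambda|\le C\lambda$, which for $\lambda\to0$
shows $\inf\spec H_\cG=E$. Moreover, as forms,
\begin{equation}\label{eq:norms}
\bH-\inf\spec\bH+\lambda\ \asymp\ \lambda D_\lambda,\qquad
D_\lambda\coloneqq1+(K_\lambda-\inf\spec K_\lambda+S)/\lambda .
\end{equation}
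We write $\|\Psi\|_{\pm,\lambda}\coloneqq\|D_\lambda^{\pm1/2}\Psi\|$, omitting $S$ for
hard vectors and omitting $\lambda$ when it is clear.

\begin{lem}\label{lem:compact}
Let $\tilde H=A+\dG(\omega)+B\ph(v)$ act on
$\cH\otimes\cF(\mathfrak h_1)\otimes\cF(\mathfrak h_2)$, where $\mathfrak h_2$ is an
$L^2$-space on which $\omega\ge M>0$. Let $P$ be the spectral projection for
energies at most $\inf\spec\tilde H+M'$, where $M'<M$. Then there are finite rank
projections $p_j$ on $\cH\otimes\cF(\mathfrak h_2)$ with $\|(1-p_j)P\|\to0$.
\end{lem}

\begin{proof}
The pull-through formula $(\tilde H+\omega(k))a(k)P-a(k)\tilde HP=-v(k)BP$ gives
\[
a(k)P=-v(k)\int_0^\infty e^{-t(\tilde H+\omega(k))}Be^{t\tilde H}P\dd t
\]
for the modes of $\mathfrak h_2$. Hence
$\|\dG(\pi)^{1/2}P\|\le\|B\|\int_0^\infty e^{tM'}\|\pi e^{-t\omega}v\|\dd t$ for every
projection $\pi$ in $\mathfrak h_2$. Take $\pi=1$ to bound the boson number. Then take
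$\pi=1-\pi_j$, with $\pi_j\uparrow1$ of finite rank, and use
$1-\Gamma(\pi_j)\le\dG(1-\pi_j)$.
\end{proof}

In particular $\phi_\tau$ exists, and the spectrum of $H_\sigma$ below
$\inf\spec H_\sigma+\sigma$ is discrete. Set
\[
l\coloneqq\log(1/\sigma),\qquad \mu\coloneqq\sqrt{m_\sigma/\sigma},\qquad
c\coloneqq a(r\1_{k<\sigma})/\sqrt{m_\sigma},
\]
so that $\mu^2=\alpha+O(\sigma)$ and $[H_\sigma,c]=-\sigma(c+\mu B)$. If
$H_\sigma\Phi=e\Phi$ with $e<\inf\spec H_\sigma+\sigma$, the pull-through formula
shows that $c$ is the only mode below $\sigma$ which is occupied in $\Phi$. The
family $H_\sigma$ is strongly $C^1$ on its common domain. Denoting derivatives in $l$
by a prime, we obtain
\begin{equation}\label{eq:derivative}
c\Phi=-\mu\sigma(H_\sigma-e+\sigma)^{-1}B\Phi,\qquad
H_\sigma'\Phi=-\sigma\mathsf D\Phi,\qquad \mathsf D\coloneqq c^*c+\tfrac\mu2B(c+c^*).
\end{equation}

\section{Locality and the Low-Lying Spectrum}\label{sec:local}

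This section contains the non-perturbative part of the argument.

\begin{thm}\label{thm:entry}
There is $n\ge1$ such that, for all small $\sigma$, the operator $H_\sigma$ has exactly
$n$ eigenvalues below $\inf\spec H_\sigma+\frac34\sigma$, counted with multiplicity.
Let $P=P_\sigma$ be their spectral projection, $Q=1-P$, and $\bar E_\sigma$ their
mean. Set
\[
\sfh\coloneqq(H_\sigma-\bar E_\sigma)/\sigma,\qquad \sfa\coloneqq P\sfh P,\qquad
\sfb\coloneqq PBP,\qquad \sfq\coloneqq QBP .
\]
Then $\eps(\sigma)\coloneqq\|\sfa\|+\|\sfq\|_{-,\sigma}\to0$ as $\sigma\to0$.
\end{thm}

For operators defined on $\ran P$ we use Hilbert--Schmidt norms. The theorem rests on
the fact that $B$ is almost conserved at low energies, \emph{uniformly} in the
state. Let $F_\sigma\coloneqq\1_{[0,\sigma]}(H-E)$, $B(t)\coloneqq e^{itH}Be^{-itH}$
and $X_\sigma(f)\coloneqq\int f(t)B(t/\sigma)\dd t$.

\begin{prop}\label{prop:conserved}
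If $f\in L^1(\R)$ and $\int f=0$, then $\|X_\sigma(f)F_{R\sigma}\|\to0$ as
$\sigma\to0$, for every $R>0$.
\end{prop}

In a single stationary state, the corresponding statement is the mean ergodic
theorem. Uniformity will follow because the future of $B$ is determined by the
incoming field and a bounded region, and at low energy the incoming field is close
to its vacuum.

\subsection{Proof of Proposition \ref{prop:conserved}}
Choose a smooth even function $0\le\theta\le1$, supported in $(-k_0,k_0)$ and equal
to $1$ on some $[-k_1,k_1]$. Define $\rho$ by $\hat\rho(k)=\theta(k)r(|k|)$, where
$\hat u(k)=\int e^{-ikx}u(x)\dd x$. By \eqref{eq:ohmic}, $\rho$ is real and smooth,
with $|\rho(x)|+|\partial_x\rho(x)|\le C(1+x^2)^{-1}$. For real $u$ we write
$\tilde u(k)\coloneqq\sqrt k\,\hat u(k)$, $k>0$.

By means of the isometry $g\mapsto\theta g\oplus\sqrt{1-\theta^2}g$, the sum of $H$
and an additional free field is unitarily equivalent to
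\[
H_\cK+\Hf+B\ph(\tilde\rho)\quad\text{on }\cK\otimes\cF,
\]
where $H_\cK=A+\dG(k)+B\ph(\sqrt{1-\theta^2}\nu)$ acts on
$\cK=\cH\otimes\cF(L^2(k_1,\infty))$. It suffices to treat this operator, which we
call $H$ in this subsection.

For an open interval $I$, let $\cN(I)$ be the von Neumann algebra generated by
$e^{i\ph(\tilde u)}$ with real $u\in C_c^\infty(I)$, and let
$\cM(I)\coloneqq\mathcal B(\cK)\otimes\cN(I)$. We use the following standard facts.
\begin{itemize}
\item $e^{it\Hf}\cN(I)e^{-it\Hf}=\cN(I-t)$.
\item $\operatorname{Im}\ip{\tilde u,\tilde v}$ is a non-zero multiple of
$\int v\,\partial_xu$, so the algebras of disjoint intervals commute.
\item The dilations $u\mapsto u(\sigma\,\cdot)$ are implemented by unitaries which fix
$\Omega$.
\item $\Omega$ is cyclic for every $\cN(I)$ (the Reeh--Schlieder theorem, see \cite{Ha}).
\end{itemize}

Let $H^{(R)}$ be obtained by truncating $\rho$ smoothly to $(-R,R)$, which changes
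$\rho$ by $O(R^{-3/2})$ in the Sobolev norm $H^1$. Let $U_R(t)$ be the propagator
from time $0$ to time $t$ of $H^{(R+\lfloor|t|\rfloor)}$. By Cook's method there are
isometries $V_R^\pm$ with
\begin{equation}\label{eq:cook}
\|(V_R^\pm-U_R(t)^*e^{-itH})\Psi\|\le C(R+|t|)^{-1/2}\|(H-E+1)^{1/2}\Psi\|,
\qquad\pm t\ge0,\ R\ge1.
\end{equation}
By the Trotter formula,
\begin{equation}\label{eq:local}
e^{it\Hf}U_R(t)\in\cM((-R-2t,R))\ \text{ for }t\ge0,\qquad
e^{it\Hf}U_R(t)\in\cM((-R,\infty))\ \text{ for }t\le0 .
\end{equation}

\begin{lem}\label{lem:UI}
Let $L\ge1$, $\sigma_j\to0$, and let $\Psi_j\in\ran F_{\sigma_j}$ be unit vectors. If
the contractions $Y_j\in\cM((-L/\sigma_j,L))$ tend to $0$ strongly, then
$Y_j\Psi_j\to0$ and $Y_jV_1^+\Psi_j\to0$.
\end{lem}

\begin{proof}
\emph{Step 1: if $Y_j\in\cN((-L/\sigma_j,-R))$ are contractions and $Y_j\Omega\to0$,
then $Y_jV_R^-\Psi_j\to0$.} We use an expansion of the kind familiar from phase
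space estimates for free fields \cite{BP}.

Drop the index $j$ and set $a_t(g)\coloneqq e^{-itH}a(e^{itk}g)e^{itH}$. We have
$\|a_t(g)F_\sigma\|\le C\|g/\sqrt k\|$. As in \eqref{eq:norms}, this improves to
$C\sqrt\sigma\|g/\sqrt k\|$ if $\supp g\subset[0,\sigma]$. For
$g\in C_c^\infty(0,\infty)$, the derivative
$\partial_ta_t(g)=i\ip{e^{itk}g,\tilde\rho}B(-t)$ is integrable. Thus
$T(g)\coloneqq\lim_{t\to\infty}a_t(g)F_\sigma$ exists in norm whenever
$g,g/\sqrt k\in L^2$. Since $e^{isH}T(g)e^{-isH}=T(e^{isk}g)$, it lowers the energy by
amounts in $\supp g$. Therefore $T(g)=F_\sigma T(g\1_{k<\sigma})$.

Let $Y=e^{i\ph(\tilde u)}$ with $\supp u\subset(-L/\sigma,-R)$, and write
$a_t=a_t(\tilde u)$, $T=T(\tilde u)$. Then
\begin{equation}\label{eq:weyl}
\ip{V_R^-\Psi,YV_R^-\Psi}=\lim_{t\to\infty}\ip{\Psi,e^{i(a_t+a_t^*)}\Psi}
=\ip{\Omega,Y\Omega}\,\ip{\Psi,e^{iT^*}e^{iT}\Psi}.
\end{equation}
The first equality follows from \eqref{eq:local}. For the second, note that
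$G(s)=F_\sigma e^{is(a_t+a_t^*)}F_\sigma$ solves
$\partial_sG=iT^*G+iGT-s\|\tilde u\|^2G$, up to an error which vanishes in norm as
$t\to\infty$.

The Taylor series of $\hat u$ gives $T=\sum_{p\ge0}M_p(u)T_p$, where
\[
M_p(u)\coloneqq\sigma\int(\sigma x)^pu(x)\dd x\in\R,\qquad
T_p\coloneqq\frac{T(\sqrt k\,(-ik/\sigma)^p\1_{k<\sigma})}{\sigma\,p!},\qquad
\|T_p\|\le\frac C{p!}.
\]
Let $w_p\in C_c^\infty(\R)$ be a multiple of $x^{p+1}$ times a fixed cutoff function
equal to $1$ on $[-L,0]$, and let $g_p\coloneqq(w_p(\sigma\,\cdot))^\sim$. For the
right real multiple, which does not depend on $\sigma$, the derivation
$\delta_p\coloneqq i[\ph(g_p),\cdot\,]$ satisfies $\delta_p(Y)=iM_p(u)Y$. Moreover
$\|g_p\|=\|\tilde w_p\|\le C_L^{p+1}$. Now \eqref{eq:weyl} reads
\begin{equation}\label{eq:expansion}
\ip{V_R^-\Psi,YV_R^-\Psi}=\sum_{0\le s\le m}\ \sum_{p_1,\dots,p_m}
\frac{\ip{\Psi,T_{p_1}^*\cdots T_{p_s}^*T_{p_{s+1}}\cdots T_{p_m}\Psi}}{s!\,(m-s)!}
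\ip{\Omega,\delta_{p_1}\cdots\delta_{p_m}(Y)\Omega}.
\end{equation}
As a function of $Y$, the last factor is a finite sum of vector functionals, of norm
at most $4^m\sqrt{m!}\prod_i\|g_{p_i}\|$. So the series has a summable majorant
independent of $\sigma$ and $\Psi$. Both sides of \eqref{eq:expansion} are thus
normal, and the identity extends to all $Y\in\cN((-L/\sigma,-R))$.

We apply it to $Y_j^*Y_j$. After a dilation, $g_p$ becomes $\tilde w_p$, and $Y_j$
becomes a contraction in $\cN((-L,0))$ which still tends to $0$ on $\Omega$. It tends
to $0$ strongly, because $\Omega$ is cyclic for the commutant. Dominated convergence
completes Step~1.

\emph{Step 2: if $Y_j\in\cN((-L/\sigma_j,L))$ are contractions and $Y_j\Omega\to0$,
then $Y_j\Psi_j\to0$.} The functions $z\mapsto Y_je^{iz\Hf}V_R^-\Psi_j$ are analytic
in the upper half plane, continuous up to its boundary, and bounded by $1$. By
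Step~1, with a larger $L$, they tend to $0$ uniformly on $[-L-R-1,-L-R]$. By the
two-constants theorem they tend to $0$ at $z=is$, for every $s>0$. The claim follows,
since $\|\Psi_j-e^{-s\Hf}V_R^-\Psi_j\|\le C(\sqrt s+R^{-1/2})$.

\emph{Step 3.} Let $Y_j$ be as in the statement and let $\xi\in\cK$ be a unit vector.
Step~2 applies to $Z_j\coloneqq(\langle\xi|Y_j^*Y_j|\xi\rangle)^{1/2}$, so
$\|Y_j\proj\xi\Psi_j\|\le\|Z_j\Psi_j\|\to0$. By Lemma~\ref{lem:compact},
$Y_j\Psi_j\to0$. For fixed $t$ we may apply this to $U_1(t)Y_jU_1(t)^*$ and
$e^{-itH}\Psi_j$, by \eqref{eq:local}. Letting $t\to\infty$ in \eqref{eq:cook} gives
$Y_jV_1^+\Psi_j\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conserved}]
After rescaling, approximating and translating $f$, we may assume that $R=1$,
$f\in C_c(0,\infty)$ and $\|f\|_1\|B\|\le1$. Write $X_\sigma=X_\sigma(f)$, $V=V_1^+$ and
\[
\tilde X_\sigma\coloneqq\int f(t)\,U_1(t/\sigma)^*BU_1(t/\sigma)\dd t .
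\]
By \eqref{eq:local}, $\tilde X_\sigma\in\cM((-L/\sigma,1))$ for some $L$. By
\eqref{eq:cook}, $\|(\tilde X_\sigma V-VX_\sigma)F_1\|\le C_f\sqrt\sigma$. It is
therefore enough to show that $\|\tilde X_{\sigma_j}V\Psi_j\|\to0$ along any free
ultrafilter, for $\sigma_j,\Psi_j$ as in Lemma~\ref{lem:UI}.

Let $\eta>0$. By that lemma, there is a strong neighborhood $\mathcal U$ of $0$ such
that, for all large $j$,
\begin{equation}\label{eq:UI}
\|YV\Psi_j\|\le\eta\quad\text{for all contractions }
Y\in\mathcal U\cap\cM((-L/\sigma_j,1)).
\end{equation}
Let $\vartheta$ be the limit of the states $\ip{V\Psi_j,\cdot\,V\Psi_j}$ on
$\cM_0\coloneqq\bigcup_R\cM((-R,1))$. By \eqref{eq:UI} it is strongly continuous on
the unit ball. By Kaplansky's density theorem it extends to a normal state on
$\cM_0''$.

Let $\mathfrak m$ be the vague limit of the spectral measures of $H-E$ in the vectors
$B\Psi_j$. Since $e^{-it(H-E)}\Psi_j-\Psi_j\to0$, we have
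$\lim_j\|X_\sigma\Psi_j\|^2=\int|\hat f(-x/\sigma)|^2\,\mathfrak m(\mathrm dx)$ for
fixed $\sigma$. This vanishes as $\sigma\to0$, because $\hat f(0)=0$. Hence
$\vartheta(\tilde X_\sigma^*\tilde X_\sigma)\to0$. It follows that
$\tilde X_\sigma p\to0$ strongly, where $p\in\cM_0''$ is the support projection of
$\vartheta$.

By Kaplansky's theorem we can choose $Z\in\cM_0$ with $0\le Z\le1$ so close to $p$
that $\vartheta(1-Z)\le\eta^2$ and $\tilde X_\sigma Z\in\mathcal U$ for small $\sigma$.
Then \eqref{eq:UI} yields
\[
\lim_j\|\tilde X_{\sigma_j}V\Psi_j\|
\le\lim_j\|\tilde X_{\sigma_j}ZV\Psi_j\|+\vartheta((1-Z)^2)^{1/2}\le2\eta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:entry}}
We first transfer Proposition~\ref{prop:conserved} to $H_\sigma$. We claim that, for
any unit eigenvectors $\Phi_\sigma$ of $H_\sigma$ with eigenvalues
$e_\sigma\le\inf\spec H_\sigma+\sigma$ and any compact $I\subset\R\setminus\{0\}$,
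\begin{equation}\label{eq:transfer}
\1_I\big((H_\sigma-e_\sigma)/\sigma\big)B\Phi_\sigma\to0\qquad(\sigma\to0).
\end{equation}
Add a second copy of the modes $k<\sigma$, with number operator $\bN_2$ and field
$\ph_2$, and set
\[
M_0\coloneqq\frac{H-E}\sigma+\bN_2,\qquad
x\coloneqq\frac{\ph_2(\sqrt\sigma\,r\1_{k<\sigma})-\ph(\nu\1_{k<\sigma})}\sigma,
\qquad M_1\coloneqq M_0+Bx .
\]
After exchanging the two copies, $\sigma M_1+E$ is $H_\sigma$ plus a free field. Both
$x$ and $[M_0,x]$ are bounded relative to $(1+M_0)^{1/2}$, uniformly in $\sigma$.

Call a bounded family of vectors $\chi=\chi_\sigma$ \emph{regular} if $M_0\chi$, or
equivalently $M_1\chi$, is bounded. Call it \emph{tight} if
$\sup_\sigma\|\1_{M_0>R}\chi\|\to0$ as $R\to\infty$. If $\chi$ is regular, then
$x\chi$ is tight, because $x\1_{M_0\le R}\chi$ is regular and
$\|x\1_{M_0>R}\chi\|\le CR^{-1/2}$.

Let $\bar B\coloneqq X_\sigma(f)$ for a real Schwartz function $f$ with $\int f=1$.
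The commutator $[M_0,\bar B]=iX_\sigma(\partial_tf)$ is bounded, so $\bar B$ preserves
regularity. Also, $F_{R\sigma}BF_{R\sigma}=F_{R\sigma}X_\sigma(g)F_{R\sigma}$ if
$\hat g=1$ on $[-R,R]$. By Proposition~\ref{prop:conserved}, the matrix elements of
$B-\bar B$ and of $[M_0,\bar B]$ between tight families therefore tend to $0$. Since
$x$ commutes with $B$,
\[
[M_1,\bar B]=[M_0,\bar B]+(B-\bar B)x\bar B-\bar Bx(B-\bar B).
\]
So the matrix elements of $[M_1,\bar B]$ between regular families tend to $0$. Let
$\Phi=\Phi_\sigma\otimes\Omega$ and $M=M_1-(e_\sigma-E)/\sigma$, so that $M\Phi=0$. Then
\[
\1_I(M)B\Phi=\1_I(M)(B-\bar B)\Phi+\1_I(M)M^{-1}[M_1,\bar B]\Phi\to0,
\]
which proves \eqref{eq:transfer}.

Now let $e_0\le e_1\le\dots$ be the min-max values of $H_\sigma$, and let
$s_i\coloneqq(e_i-e_0)/\sigma$. These are locally Lipschitz in $l$. At almost every
$l$ with $s_i\le\frac34$, the Feynman--Hellmann theorem and \eqref{eq:derivative} give
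\[
e_i'=\sigma\mu^2\ip{B\Phi,g((H_\sigma-e_i)/\sigma)B\Phi},\qquad g(s)=s/(1+s)^2,
\]
for some unit eigenvector $\Phi$. The function $g$ is continuous on
$[-\frac34,\infty)$ and vanishes at $0$ and at $\infty$. By \eqref{eq:transfer}, we
get $s_i'=s_i+o(1)$ on $\{s_i\le\frac34\}$, uniformly in $i$.

Thus, for each $\delta>0$ and all $l\ge l_\delta$, every $s_i$ increases with speed
at least $\delta/2$ while it lies in $[\delta,\frac34]$. Only finitely many $s_i$ are
below $\frac34$ at $l=l_{1/2}$, and the others never go below $\frac34$ afterwards.
Each of the former either tends to $0$ or is eventually at least $\frac34$. This
proves the existence of $n$, and that $\sfa\to0$. Finally, \eqref{eq:transfer} and
\eqref{eq:norms} give $\|\sfq\|_{-,\sigma}\to0$.\qed

\section{A Link to the Kosterlitz--Thouless Flow}\label{sec:flow}

Theorem~\ref{thm:entry} comes without a rate. In this section we supply one.

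\begin{thm}\label{thm:rate}
The ordered eigenvalues $b_i$ of $\sfb$ converge to limits $\beta_i$ as
$l=\log(1/\sigma)\to\infty$, and
\[
\max_i|b_i-\beta_i|+\sum_{j\in\mathbb N,\ j\ge l}\eps(e^{-j})^2\le C/l .
\]
If $\alpha(\beta_i-\beta_k)^2\ne2$ for all $i,k$, the left hand side decays
exponentially in $l$.
\end{thm}

We define $\Sigma\coloneqq\{\beta_1,\dots,\beta_n\}$. The reason for the theorem is
that, to leading order and in an eigenbasis of $\sfb$,
\[
\sfa_{ki}'=\Big(1-\frac\alpha2(b_k-b_i)^2\Big)\sfa_{ki},\qquad
b_i'=\kappa\sum_k(b_k-b_i)|\sfa_{ki}|^2,\qquad \kappa>0 .
\]
Equations of this form were derived formally for dilute gases of kinks in
\cite{AYH,Ca}. We establish them in Proposition~\ref{prop:flow}. The comparison of
different scales which precedes it is in the spirit of Pizzo's iterated perturbation
theory \cite{Pi}.

\subsection{Reduction to Static Sources}
Set $\sfk\coloneqq[\sfa,\sfb]$, $\sfr\coloneqq cP+\mu\sfb$ and
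$R_p\coloneqq(\sfh+p)^{-1}Q$ for $p=0,1$. By \eqref{eq:derivative} we have
$(\sfh+1)cP-cP\sfa=-\mu BP$. Solving by iteration gives, with errors in
$\|\cdot\|_{+,\sigma}$ and $\eps=\eps(\sigma)$,
\begin{equation}\label{eq:r}
P\sfr=\mu(\sfk-[\sfa,\sfk])+O(\eps^3),\qquad Q\sfr=-\mu R_1\sfq+O(\eps^2),\qquad
\sfr=O(\eps).
\end{equation}

\begin{lem}\label{lem:reduction}
Let $\lambda$ be small, let $\eps=\eps(\lambda)$, and let $b_i$ be the eigenvalues of
$\sfb$ at $\sigma=\lambda$. There are orthonormal hard vectors $u_1,\dots,u_n$ with
$\|u_i\|_+\le C$ such that
\[
\zeta_i\coloneqq(B-b_i)u_i,\qquad
\xi_i\coloneqq\lambda^{-1}(K_\lambda+b_i^2m_\lambda-2b_im_\lambda B-\bar E_\lambda)u_i
\]
satisfy $\|\zeta_i\|_-+\|\xi_i\|_-\le C\eps$. Let $\Pi\coloneqq\sum_i\proj{u_i}$ and
$\Pi^\perp=1-\Pi$. For every $\lambda$-admissible $\bH$, the form
\[
\bH^0\coloneqq\sum_i\proj{u_i}\otimes S_{b_i}+\Pi^\perp(\bH-\bar E_\lambda)\Pi^\perp
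\]
satisfies
\begin{equation}\label{eq:model}
\bH^0\ge\tfrac\lambda2\Pi^\perp,\qquad
\|(\bH-\bar E_\lambda-\bH^0)\Psi\|_-\le C\eps\lambda\|\Psi\|_+ .
\end{equation}
In particular, $\bH^0+\lambda\asymp\lambda D_\lambda$ and
$|\inf\spec\bH-\bar E_\lambda|\le C\eps\lambda$.
\end{lem}

\begin{proof}
Consider first $H_\lambda$. Let $\Phi_i$ be an orthonormal eigenbasis of $\sfb$, and
let $u_i$ be the partial inner product of $\Phi_i$ with the soft coherent state
$\Omega_{b_i}$. This state is annihilated by $c+\mu b_i$, and $c$ is the only occupied
soft mode. Hence
\begin{equation}\label{eq:product}
\|\Phi_i-u_i\otimes\Omega_{b_i}\|_+\le C\|(c+\mu b_i)\Phi_i\|_+
=C\|\sfr\Phi_i\|_+\le C\eps .
\end{equation}
So $(B-b_i)(u_i\otimes\Omega_{b_i})$ and $\sfh(u_i\otimes\Omega_{b_i})$ are $O(\eps)$
in $\|\cdot\|_-$. Their partial inner products with $\Omega_{b_i}$ are $\zeta_i$ and
$\xi_i$. Since $\ip{\Omega_{b_i},\Omega_{b_k}}=e^{-\mu^2(b_i-b_k)^2/2}$ is bounded
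below, the $u_i$ are orthonormal up to $O(\eps)$. Orthonormalizing them preserves all
these estimates.

For admissible $\bH$ and a soft vector $\chi$, a direct computation gives
\begin{equation}\label{eq:action}
(\bH-\bar E_\lambda)(u_i\otimes\chi)=u_i\otimes S_{b_i}\chi+\lambda\xi_i\otimes\chi
+\zeta_i\otimes(\ph_<+2b_im_\lambda)\chi .
\end{equation}
Together with \eqref{eq:soft}, this proves the second bound in \eqref{eq:model}.

By \eqref{eq:product}, $\|P_\lambda\Pi^\perp\|\le C\eps$. So for $\bH=H_\lambda$ the
first bound follows from the gap in Theorem~\ref{thm:entry}. To transfer it to
$\bH=H_\sigma$, let $v=\sqrt\omega\,r\1_{k<\lambda}$ and consider the one-particle
contraction $j\coloneqq|r\1_{k<\lambda}\rangle\langle v|/(m_\lambda\sqrt\lambda)$. It
satisfies
\[
j^*(\sqrt\lambda\,r\1_{k<\lambda})=v,\qquad \lambda j^*j=\proj v/m_\lambda\le\omega .
\]
Thus the isometry $\mathcal I=\Gamma(j\oplus\sqrt{1-j^*j})$, which acts on the soft
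modes only, satisfies $\mathcal I^*(H_\lambda\otimes1)\mathcal I\le\bH$. It commutes
with $\Pi$, and the bound follows. For $\bH=H_\cG$, apply the same argument to
$K_{\lambda'}$ with $\lambda'<\lambda$, use
$H_\cG\ge K_{\lambda'}-\|B\|^2m_{\lambda'}$, and let $\lambda'\to0$. The last
assertion follows from \eqref{eq:norms} and $\inf\spec\bH^0=0$.
\end{proof}

The next lemma shows that, to first order, $\sfq$ is determined by $\sfa$. For
$\bH=H_\sigma$ and $\lambda=L\sigma$ we write
\[
s_b\coloneqq S_b/\sigma,\qquad
w_{b',b}\coloneqq\Omega_b/\ip{\Omega_{b'},\Omega_b}-\Omega_{b'} .
\]
Note that $w_{b',b}\perp\Omega_{b'}$. Inverses are understood to vanish on the kernel.

\begin{lem}\label{lem:first}
Let $L\ge2$, $\lambda=L\sigma$ and $\eps=\eps(\lambda)$, with $\sigma$ small depending
on $L$. Then $\eps(\sigma)\le C_L\eps$. Let $\Phi_i$ be an orthonormal eigenbasis of
$\sfb=P_\sigma BP_\sigma$ with eigenvalues $b_i$, and let
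$\Delta_{ki}\coloneqq b_k-b_i$. There are orthonormal hard vectors $u_k$ at scale
$\lambda$ such that, for $p=0,1$ and unit vectors $\chi\perp\Omega_{b_k}$,
\begin{gather}
\ip{u_j,Bu_k}=b_k\delta_{jk}+O_L(\eps),\qquad
R_p(u_k\otimes\chi)=u_k\otimes(s_{b_k}+p)^{-1}\chi+O_L(\eps),\label{eq:zeroth}\\
\Big\|\sfq\Phi_i+\sum_k\Delta_{ki}\sfa_{ki}\,u_k\otimes s_{b_k}^{-1}w_{b_k,b_i}
\Big\|_{-,\sigma}\le CL^{-1/2}\eps+C_L\eps^2.\label{eq:first}
\end{gather}
Here $C$ does not depend on $L$, and everything is locally uniform in $L$.
\end{lem}

\begin{proof}
We first work with the $u_i$ and $b_i$ of Lemma~\ref{lem:reduction}, and write
$\Omega_i=\Omega_{b_i}$, $S_i=S_{b_i}$ and $W=H_\sigma-\bar E_\lambda-\bH^0$. The kernel
of $\bH^0$ is spanned by $\Psi_i=u_i\otimes\Omega_i$, and the gap above it is $\sigma$.
Let $P^0$ be the projection onto this kernel and $G=(\bH^0)^{-1}$. By
\eqref{eq:model}, analytic perturbation theory for forms applies. It provides an
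orthonormal basis $\Phi_i$ of $\ran P_\sigma$ with
\[
\Phi_i=\Psi_i-GW\Psi_i+O_L(\eps^2)\ \text{ in }\|\cdot\|_+,\qquad
\ip{\Phi_k,(H_\sigma-\bar E_\lambda)\Phi_i}=\ip{\Psi_k,W\Psi_i}+O_L(\sigma\eps^2).
\]
It also gives \eqref{eq:zeroth}. With errors in $\|\cdot\|_-$, we obtain
\begin{equation}\label{eq:BPhi}
(B-b_i)\Phi_i=\zeta_i\otimes\Omega_i-(B-b_i)GW\Psi_i+O_L(\eps^2)=O_L(\eps).
\end{equation}
Hence $\eps(\sigma)\le C_L\eps$, and $\sfq\Phi_i=(1-P^0)(B-b_i)\Phi_i+O_L(\eps^2)$. In
the term $(B-b_i)GW\Psi_i$ we may replace $B$ by
$\sum_kb_k\proj{u_k}+\Pi^\perp B\Pi^\perp$, at the cost of $O_L(\eps^2)$.

Consider the $\Pi^\perp$-component of \eqref{eq:BPhi}. We have
$\|\Psi_i\|_{+,\lambda}\le C$, and so $\|\Pi^\perp GW\Psi_i\|_{+,\lambda}\le C\eps$ by
\eqref{eq:model}, with $C$ independent of $L$. This component is therefore bounded by
$C\eps+C_L\eps^2$ in $\|\cdot\|_{-,\lambda}$. Once $C_L\eps$ is small,
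$D_\sigma\asymp1+\bH^0/\sigma$ with constants independent of $L$. Since
$\bH^0\ge\lambda/2$ on $\ran\Pi^\perp$, we have
$\|\cdot\|_{-,\sigma}\le CL^{-1/2}\|\cdot\|_{-,\lambda}$ there. This accounts for the
right hand side of \eqref{eq:first}.

Now consider the $u_k$-component. Let $\Delta=b_k-b_i$ and
$\zeta_{ki}=\ip{u_k,\zeta_i}$. By \eqref{eq:action}, the $u_k$-component of $W\Psi_i$ is
\[
\varrho=\big(\lambda\ip{u_k,\xi_i}+\zeta_{ki}(\ph_<+2b_im_\lambda)\big)\Omega_i .
\]
Since
$S_k\Omega_i=(S_k-S_i)\Omega_i=\Delta(\ph_<+2b_im_\lambda)\Omega_i+\Delta^2m_\lambda\Omega_i$,
there is a number $M$ with
\[
\Delta\varrho=M\Omega_i+\zeta_{ki}S_k\Omega_i .
\]
Testing with $\Omega_k$ gives
$M\ip{\Omega_k,\Omega_i}=\sigma\Delta\sfa_{ki}+O_L(\sigma\eps^2)$. Up to $O_L(\eps^2)$,
the $u_k$-component of $\sfq\Phi_i$ is thus
\[
\zeta_{ki}(1-\proj{\Omega_k})\Omega_i-S_k^{-1}\Delta\varrho
=-MS_k^{-1}\Omega_i=-\Delta\sfa_{ki}s_{b_k}^{-1}w_{b_k,b_i}.
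\]
This proves \eqref{eq:first} in the present basis.

In this basis $\sfb=\operatorname{diag}(b_i)+O_L(\eps)$. If the unitary matrix $U$
diagonalizes $\sfb$, with eigenvalues $\hat b_i$, then
$U_{ji}(b_j-\hat b_i)=O_L(\eps)$. Rotate both $(\Phi_i)$ and $(u_i)$ by $U$. The vector
$s_{b'}^{-1}w_{b',b}$ and the operator $(s_b+p)^{-1}(1-\proj{\Omega_b})$ are Lipschitz
in $b,b'$, with constants $C_L$. So replacing $b_i$ by $\hat b_i$ changes
\eqref{eq:zeroth} by $O_L(\eps)$ and \eqref{eq:first} by $O_L(\eps^2)$.
\end{proof}

\subsection{The Flow Equations}
For a large fixed $l_0$, we measure errors by the function $y>0$ given by
\[
y(l)^2\coloneqq e^{-l/2}+\int_{l_0}^le^{-(l-s)/2}\eps(e^{-s})^2\dd s .
\]
Then $y\to0$. Lemma~\ref{lem:first} with $L\in[e,e^2]$ gives $\eps(e^{-l})\le Cy(l)$.
Since $e^{l/4}y(l)$ increases, $\eps(Le^{-l})\le CL^{1/4}y(l)$ for each $L\ge1$ and
large $l$. The right hand side of \eqref{eq:first} is therefore at most $CL^{-1/4}y$
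for large $l$. Fixing a large $L$, we get $\eps(e^{-l})\le C\|\sfa\|+y/4$, and so
\begin{equation}\label{eq:y}
\|\sfa\|\le Cy,\qquad (y^2)'\le-\tfrac14y^2+C\|\sfa\|^2 .
\end{equation}
We set
\[
\cL\sfa\coloneqq\sfa-\tfrac\alpha2[\sfb,[\sfb,\sfa]],\qquad z\coloneqq\|\cL\sfa\| .
\]

\begin{prop}\label{prop:flow}
There are $\kappa>0$ and a $C^1$ family of orthonormal bases of $\ran P_\sigma$ in
which the matrices $\sfa,\sfb$ satisfy
\begin{equation}\label{eq:flow0}
\|\sfa'-\cL\sfa\|+\|\sfb'\|\le Cy^2
\end{equation}
and, for every $\eta>0$ and all $l\ge l_\eta$,
\begin{align}
\big|(\|\sfa\|^2)'-2\ip{\sfa,\cL\sfa}\big|&\le y\,(\eta y^2+C_\eta z^2),\label{eq:flowa}\\
\Big|(\sfb')_{ii}-\kappa\sum_k\Delta_{ki}|\sfa_{ki}|^2\Big|
&\le\eta y^2+C_\eta z^2.\label{eq:flowb}
\end{align}
In \eqref{eq:flowb}, the entries are taken in any eigenbasis of $\sfb$.
\end{prop}

\begin{proof}
We start with a parallel frame, that is, one whose derivative lies in $\ran Q$.

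\emph{The equation for $\sfa$.} By \eqref{eq:derivative}, $\sfa'=\sfa-P\mathsf DP$ up
to a multiple of the identity, which is fixed by $\tr\sfa=0$. Inserting
$cP=\sfr-\mu\sfb$ and then \eqref{eq:r}, we find
\begin{align*}
P\mathsf DP&=\sfr^*\sfr+\tfrac\mu2\big(\sfq^*\sfr-\sfb P\sfr+\text{h.c.}\big)
=\tfrac\alpha2[\sfb,[\sfb,\sfa]]+\alpha\mathsf F+O(y^3),\\
\mathsf F&\coloneqq\tfrac12\{\sfb,[\sfa,\sfk]\}-\sfk^2+\sfq^*(R_1^2-R_1)\sfq .
\end{align*}
Here we used $\mu^2-\alpha=O(\sigma)=O(y^4)$. Thus $\sfa'-\cL\sfa=O(y^2)$. By
Lemma~\ref{lem:first}, for fixed $L$ and large $l$,
\[
\tr(\sfa\mathsf F)=\sum_{i,j,k}f_{ijk}\,\sfa_{ij}\sfa_{jk}\sfa_{ki}+O(L^{-1/4}y^3),
\qquad|f_{ijk}|\le C_L .
\]
The numbers $\Delta_{ij},\Delta_{jk},\Delta_{ki}$ add up to $0$. So one of them has
distance at least $\frac13\sqrt{2/\alpha}$ from $\pm\sqrt{2/\alpha}$, and the
corresponding entry of $\sfa$ is $O(z)$. The sum is therefore at most $C_Lzy^2$.
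Choosing $L$ large proves \eqref{eq:flowa}.

\emph{The equation for $\sfb$.} Let $N=c^*c$ and $d=c+\mu B$. Then
$\mathsf D=c^*d+\frac12[\sfh,N]$. If $\sfa\Phi=\gamma\Phi$, the parallel transport of
$\Phi$ has derivative
\[
(\sfh-\gamma)^{-1}Q\mathsf D\Phi=(\sfh-\gamma)^{-1}Qc^*d\Phi+\tfrac12QN\Phi .
\]
As $N$ commutes with $B$, we obtain
\[
\sfb'=\mathsf X+\mathsf X^*+PNBP-\tfrac12\{\sfb,PNP\},\qquad
\mathsf X\Phi\coloneqq\big(c(\sfh-\gamma)^{-1}\sfq\big)^*d\Phi .
\]
Inserting $cP=\sfr-\mu\sfb$ once more, the terms of first order form a commutator:
\[
\sfb'=[\sfb,\mathsf G]+\mathsf R,\qquad
\mathsf G\coloneqq\tfrac\mu2\big((P\sfr)^*\sfb-\sfb P\sfr\big),
\]
\[
\mathsf R\coloneqq(\mathsf X-\mu\sfb\sfq^*\sfr+\text{h.c.})+\sfr^*B\sfr
-\tfrac12\{\sfb,\sfr^*\sfr\}.
\]
To evaluate $\mathsf X$ we use $dP=\sfr+\mu\sfq$ and
\begin{equation}\label{eq:cq}
c(\sfh-\gamma)^{-1}\sfq=(\sfh-\gamma+1)^{-1}\big(c\sfq-\mu B(\sfh-\gamma)^{-1}\sfq\big),
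\qquad c\sfq=B\sfr-\sfr\sfb-\mu\sfq\sfb .
\end{equation}
The first expression is $O(y)$ in $\|\cdot\|_+$, and $dP$ is $O(y)$ in $\|\cdot\|_-$.
So $\mathsf R=O(y^2)$, and setting $\gamma=0$ costs $O(y^3)$.

The matrix $\mathsf G=O(y)$ is anti-Hermitian. We rotate the frame by the solution of
$U'=-\mathsf GU$. This turns $\sfb'$ into $\mathsf R$, changes $\sfa'$ by $O(y^2)$, and
does not affect \eqref{eq:flowa}. This proves \eqref{eq:flow0}.

It remains to compute $\mathsf R_{ii}$. Write $\sfq_i=\sfq\Phi_i$, and likewise
$\sfr_i$ and $\sfk_i$, for an eigenbasis $\Phi_i$ of $\sfb$. By \eqref{eq:cq},
\[
cR_0\sfq_i=-\mu b_iR_0\sfq_i+(\sfh+1)^{-1}(B-b_i)(\sfr_i-\mu R_0\sfq_i).
\]
By \eqref{eq:r}, $\ip{R_0\sfq_i,d\Phi_i}=-\ip{\sfq_i,\sfr_i}+O(y^3)$. So the terms with
a bare factor $b_i$ cancel, and \eqref{eq:r} gives
\begin{multline*}
\alpha^{-1}\mathsf R_{ii}=3\ip{\sfk_i,(\sfb-b_i)\sfk_i}+\ip{R_1\sfq_i,(B-b_i)R_1\sfq_i}\\
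-2\re\ip{(R_0+R_1)\sfq_i,(B-b_i)(R_1-R_1^2)\sfq_i}+O(y^3).
\end{multline*}
Lemma~\ref{lem:first} turns this into
\[
\mathsf R_{ii}=\sum_k\alpha\Delta_{ki}^3I(\Delta_{ki})|\sfa_{ki}|^2+O(L^{-1/4}y^2),
\qquad I(\Delta)\coloneqq3-\int\frac{3s+1}{s^2(s+1)^3}\,\mathfrak n(\mathrm ds),
\]
where $\mathfrak n$ is the spectral measure of $s_{b+\Delta}$ in $w_{b+\Delta,b}$. Its
Laplace transform is $Z(t)-1$, with
\[
Z(t)=\exp\Big(\Delta^2\int_0^{L\sigma}\frac{r^2}{\omega_\sigma}
e^{-t\omega_\sigma/\sigma}\dd k\Big)\ \xrightarrow{\sigma\to0}\
\exp\Big(\alpha\Delta^2\Big(e^{-t}+\int_1^L\frac{e^{-tk}}k\dd k\Big)\Big).
\]
Since $\frac{3s+1}{s^2(s+1)^3}=\frac1{s^2}-\frac1{(s+1)^2}-\frac2{(s+1)^3}$, we have
\[
I(\Delta)=\int_0^\infty\big[(t+t^2)e^{-t}Z(t)-t(Z(t)-1)\big]\dd t .
\]
Let $\alpha\Delta^2=2$. We let $\sigma\to0$ and then, by monotone convergence,
$L\to\infty$. The limiting function satisfies $\partial_tZ=-2(1+1/t)e^{-t}Z$, so the
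integrand becomes $-\frac12\partial_t\big(t^2(Z-1)\big)$. Hence
\[
\alpha\Delta^2I(\Delta)\to\kappa\coloneqq\lim_{t\downarrow0}t^2Z(t)\in(0,\infty).
\]
The function $I$ is even and, on bounded sets, Lipschitz with a constant $C_L$. For
large $L$ and then large $l$, we conclude that
$|\alpha\Delta_{ki}^2I(\Delta_{ki})-\kappa|\le\eta+C_L|1-\frac\alpha2\Delta_{ki}^2|$.
This implies \eqref{eq:flowb}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
All estimates are for large $l$. By \eqref{eq:flow0},
$\ip{\sfa,\cL\sfa}'\ge z^2-Cy^4$. Together with \eqref{eq:y}, this gives, for $l_1>l$,
\begin{equation}\label{eq:integrals}
\int_l^{l_1}z^2\le C\Big(y(l)^2+y(l_1)^2+\int_l^{l_1}y^4\Big),\qquad
\int_l^{l_1}y^2\le4y(l)^2+C\int_l^{l_1}\|\sfa\|^2 .
\end{equation}
Since $\sum_{i,k}\Delta_{ki}^2|\sfa_{ki}|^2=\frac2\alpha(\|\sfa\|^2-\ip{\sfa,\cL\sfa})$,
\eqref{eq:flowb} implies
\[
(\tr\sfb^2)'\le-\tfrac\kappa\alpha\|\sfa\|^2+C\eta y^2+C_\eta z^2 .
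\]
We fix a small $\eta$, integrate, and use \eqref{eq:integrals} and $y\to0$. The
result is
\begin{equation}\label{eq:Tbound}
\int_l^{l_1}y^2\le C\big(\tr\sfb(l)^2-\tr\sfb(l_1)^2+y(l)^2+y(l_1)^2\big).
\end{equation}
As $\sfb$ is bounded, $T(l)\coloneqq\int_l^\infty y^2$ is finite. By
\eqref{eq:flow0}, $\sfb$ converges. Set $x_i\coloneqq b_i-\beta_i$ and
$x\coloneqq(\sum_ix_i^2)^{1/2}$. Then \eqref{eq:flow0} and \eqref{eq:Tbound} give
\begin{equation}\label{eq:xT}
x\le CT,\qquad T\le C(x+y^2).
\end{equation}

If $\alpha(\beta_k-\beta_i)^2\ne2$, then $|\sfa_{ki}|\le Cz$. If this holds for all
pairs, \eqref{eq:integrals} yields $T\le Cy^2=-CT'$, and $T$ decays exponentially.

In general we use an almost conserved quantity. If $\alpha(\beta_k-\beta_i)^2=2$, then
$1-\frac\alpha2\Delta_{ki}^2=-\alpha\Delta_{ki}(x_k-x_i)+O(x^2)$. With
$J\coloneqq\sum_{i,k}\Delta_{ki}(x_k-x_i)|\sfa_{ki}|^2$, we therefore obtain from
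\eqref{eq:flowa} and \eqref{eq:flowb}
\begin{align}
(\|\sfa\|^2)'&=-2\alpha J+O(\eta y^3+C_\eta z^2+T^2y^2),\label{eq:aJ}\\
(x^2)'&=-\kappa J+O(\eta Ty^2+C_\eta z^2).\label{eq:xJ}
\end{align}
For \eqref{eq:xJ}, note that $x^2=\tr f(\sfb)$ with a smooth $f$ equal to
$\operatorname{dist}(\cdot,\Sigma)^2$ near $\Sigma$.

Let $M(l)\coloneqq\sup_{[l,\infty)}y$. Then $\int_l^\infty y^3\le TM$ and
$\int_l^\infty z^2\le C(y^2+TM^2)$. Since $|J|\le CTy^2$, integrating \eqref{eq:aJ}
and using \eqref{eq:y} gives $M^2\le C(y^2+T^2+TM)$. Hence $M\le C(y+T)$.

The term $J$ drops out of the derivative of $x^2-\frac\kappa{2\alpha}\|\sfa\|^2$, and
this quantity tends to $0$. Integrating it over $[l,\infty)$, we find
\[
x^2\le C_\eta(y^2+TM^2)+C\eta(T^2+TM)+CT^3\le C_\eta y^2+C\eta T^2
\]
for $l\ge l_\eta$. For small $\eta$, \eqref{eq:xT} now gives $T^2\le Cy^2=-CT'$.
Therefore $T\le C/l$. The theorem follows from $x\le CT$ and from
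$\eps(e^{-j})\le Cy(s)$ for $s\in[j,j+1]$.\qed

\section{Application to Ground States}\label{sec:gs}

We now prove the results of Section~\ref{sec:results}. Let
$\lambda_j\coloneqq e^{-j}$. We treat two situations at once:
\begin{itemize}
\item $\bH=H_\sigma$ with $\sigma=\lambda_J$ for a large integer $J$, and $P=P_\sigma$;
\item $\bH=H_\cG$, $J=\infty$, and $P$ is the projection onto $\ker(H_\cG-E)$.
\end{itemize}
Fix a large $j_0$. For $j_0\le j\le J$, apply Lemma~\ref{lem:reduction} at the scale
$\lambda_j$. For $\beta\in\Sigma$, let $\Pi^j_\beta$ be the projection onto the span of
those $u_i$ with $\beta_i=\beta$. The $j$-th \emph{shell} consists of the modes in
$(\lambda_{j+1},\lambda_j)$ if $j<J$, and of those in $(0,\lambda_J)$ if $j=J$. Let
$\Gamma^j_b$ project these modes onto the coherent state with $a(k)=-br/\sqrt\omega$.

\begin{prop}\label{prop:cloud}
Let $\beta\in\Sigma$, and let $\Phi\in\ran P$ be a unit eigenvector of $PBP$. Assume
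that its eigenvalue is $\beta$ if $J=\infty$, and is some $b_i$ with $\beta_i=\beta$
if $J<\infty$. Then
\[
\Big\|\Phi-\prod_{j=l}^J\Gamma^j_\beta\,\Phi\Big\|\to0\qquad(l\to\infty),
\]
uniformly in $J\ge l$, $\cG$ and $\Phi$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:cloud}}
With $b_i$ taken at the scale $\lambda_j$, set
\[
\delta_j\coloneqq\eps(\lambda_j)+\max_i|b_i-\beta_i|+e^{j-J}\eps(\lambda_J),
\]
where the last term is absent if $J=\infty$. By Theorem~\ref{thm:rate},
$\sum_{j=l}^J\delta_j^2\le C/l$. By Lemma~\ref{lem:reduction},
\begin{equation}\label{eq:BPi}
\|(B-\beta)\Pi^j_\beta\Psi\|_{-,\lambda_j}\le C\delta_j\|\Pi^j_\beta\Psi\| .
\end{equation}

\begin{lem}\label{lem:shell}
For every unit vector $\Phi\in\ran P$, every $\beta\in\Sigma$ and $j_0\le j\le J$,
\begin{gather}
\Phi=\sum_{\beta'\in\Sigma}\Pi^j_{\beta'}\Phi+O(\delta_j),\qquad
\Pi^j_\beta\Phi=\Gamma^j_\beta\Pi^j_\beta\Phi+O(\delta_j),\label{eq:shell1}\\
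\Pi^{j+1}_\beta\Phi=\Pi^j_\beta\Phi+O(\delta_j+\delta_{j+1})\qquad(j<J),\label{eq:shell2}\\
\|\1_{[\lambda_{j+1},\lambda_j]}(\bH-\inf\spec\bH)B\Phi\|\le C\delta_j.\label{eq:shell3}
\end{gather}
\end{lem}

\begin{proof}
For $\delta\ge\delta_j$, call $\Psi$ a \emph{$\delta$-quasimode at scale $j$} if
\[
\|\Psi\|_{+,\lambda_j}\le C,\qquad
\|(\bH-\inf\spec\bH)\Psi\|_{-,\lambda_j}\le C\lambda_j\delta .
\]
By \eqref{eq:model}, we may replace $\bH-\inf\spec\bH$ by $\bH^0$ here. So a quasimode
satisfies $\|\1_{\bH^0\ge\lambda_{j+1}}\Psi\|\le C\delta$ and
$\|\Psi\|_+\le C(\|\Psi\|+\delta)$. Also, $\Pi^j_\beta$ commutes with $\bH^0$ and hence
preserves quasimodes.

The vector $\Phi$ is a $\delta_j$-quasimode. The projections $\Pi^\perp$ and
$\proj{u_i}\otimes(1-\Gamma^j_{b_i})$ are dominated by $\1_{\bH^0\ge\lambda_{j+1}}$, and
$\|\Gamma^j_{b_i}-\Gamma^j_{\beta_i}\|\le C\delta_j$. This proves \eqref{eq:shell1}. By
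\eqref{eq:BPi}, $B\Phi$ differs from the quasimode $\sum_\beta\beta\,\Pi^j_\beta\Phi$
by $O(\delta_j)$ in $\|\cdot\|_-$. This proves \eqref{eq:shell3}.

Let $\delta=\delta_j+\delta_{j+1}$. Then $\Psi=\Pi^j_\beta\Phi$ is a $\delta$-quasimode
at scale $j+1$, so $\Psi=\sum_{\beta'}\Pi^{j+1}_{\beta'}\Psi+O(\delta)$. For
$\beta'\ne\beta$ and $\Xi=\Pi^{j+1}_{\beta'}\Psi$, \eqref{eq:BPi} gives
\[
|\beta-\beta'|\,\|\Xi\|^2=|\ip{(B-\beta')\Xi,\Psi}-\ip{\Xi,(B-\beta)\Psi}|
\le C\delta\|\Xi\|_+\le C\delta(\|\Xi\|+\delta).
\]
Thus $\|\Xi\|\le C\delta$, and \eqref{eq:shell2} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cloud}]
Let $G_j\coloneqq\Gamma^l_\beta\cdots\Gamma^{j-1}_\beta$, with $G_l=1$, and
$g_j\coloneqq\sum_{\beta'\ne\beta}\|G_j\Pi^j_{\beta'}\Phi\|$. By \eqref{eq:shell3} and
the assumption on $\Phi$,
\[
\|(B-\beta)\Phi\|_{-,\lambda_l}^2
\le Ce^{-l}+C\sum_{j=j_0}^J\min(1,e^{j-l})\,\delta_j^2\le C/l .
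\]
Testing with $\Pi^l_{\beta'}\Phi$ and using \eqref{eq:BPi}, we see that $g_l\to0$
uniformly.

For $\beta'\ne\beta$, the overlap of the two coherent states gives
$\|\Gamma^j_\beta\Gamma^j_{\beta'}\|\le q$, with $q<1$ independent of $j$. By
Lemma~\ref{lem:shell},
$G_{j+1}\Pi^{j+1}_{\beta'}\Phi
=\Gamma^j_\beta\Gamma^j_{\beta'}G_j\Pi^j_{\beta'}\Phi+O(\delta_j+\delta_{j+1})$. Hence
\[
g_{j+1}\le qg_j+C(\delta_j+\delta_{j+1}),\qquad
\sum_{j=l}^Jg_j^2\le C(g_l^2+1/l).
\]
By \eqref{eq:shell1}, the vector $(G_j-G_{j+1})\Phi=(1-\Gamma^j_\beta)G_j\Phi$ has norm
at most $g_j+C\delta_j$. These vectors are mutually orthogonal. The squared norm of
their sum is therefore at most $C(g_l^2+1/l)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
With the notation of Lemma~\ref{lem:reduction}, let
$B_\lambda\coloneqq\sum_ib_i\proj{u_i}$.

(ii) Let $\Phi\in\ran P$. Both $(B-B_{\lambda_j})\Phi$ and $(1-P)B\Phi$ tend to $0$ in
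$\|\cdot\|_{-,\lambda_j}$, while $B_{\lambda_j}\Phi-PB\Phi$ is bounded in
$\|\cdot\|_{+,\lambda_j}$. So $B_{\lambda_j}\Phi\to PB\Phi$ in norm. It follows that
$p(B_{\lambda_j})\Phi\to p(PBP)\Phi$ for every polynomial $p$. If $p$ vanishes on
$\Sigma$, the left hand side tends to $0$ by \eqref{eq:shell1}. This proves the
statement on the spectrum.

Vectors in the range of $\prod_{j\ge l}\Gamma^j_\beta$ are annihilated by
$a(k)+\beta\nu(k)/k$ for $k<\lambda_l$. Since the remaining modes are in a multiple of
the Fock representation, these vectors lie in the largest subrepresentation that is a
multiple of $\cG_\beta$. If $PB\Phi=\beta\Phi$, then so does $\Phi$, by
Proposition~\ref{prop:cloud}.

(iii) By \eqref{eq:shell3}, the left hand side is at most
$Ce^{-t\lambda_{j_0}}+C\sum_{j\ge j_0}e^{-t\lambda_{j+1}}\delta_j^2$. Split the sum at
$j=\frac12\log t$ and apply Theorem~\ref{thm:rate}.

(i) Let $\beta\in\Sigma$. For each $\sigma=\lambda_J$ choose $\Phi_\sigma$ as in
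Proposition~\ref{prop:cloud}. Let $W_\sigma$ be the Weyl operator which maps the
coherent state with $a(k)=-\beta r/\sqrt{\omega_\sigma}$, $k>0$, to the vacuum. On the
modes $k>\lambda_l$ it acts as a unitary $W^l$ which does not depend on $J\ge l$. By
Proposition~\ref{prop:cloud} and \eqref{eq:shell1}, the distance of
$W_\sigma\Phi_\sigma$ from the span of the $n$ vectors $W^lu_i\otimes\Omega$ tends to
$0$ as $l\to\infty$, uniformly in $J\ge l$. Hence a subsequence of
$W_\sigma\Phi_\sigma$ converges in norm. We have
\[
W_\sigma H_\sigma W_\sigma^*=H^\beta+\dG(\omega_\sigma-k)
+(B-\beta)\ph\big((\sqrt{\omega_\sigma}-\sqrt k)r\big).
\]
In $W_\sigma\Phi_\sigma$ the expectation of $\dG(\omega_\sigma)$ is bounded, so that of
the last term is $O(\sqrt{m_\sigma})$. The middle term is non-negative. Thus the
expectation of $H^\beta$ tends to $E$, and by lower semicontinuity the limit vector
is a ground state.

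Conversely, assume that $H^\beta$ has a ground state. The coherent representations
are irreducible and inequivalent, so (ii) gives $\beta\in\Sigma$ and $PBP=\beta P$. By
Proposition~\ref{prop:cloud} and \eqref{eq:shell1}, all normalized ground states then
lie within distance $\frac12$ of one $n$-dimensional space. Hence $\dim\ran P\le n$.

(iv) The number $\inf\spec(H_\cG+hB)$ does not depend on $\cG$. Testing with the ground
states from (i) gives the upper bound. For the lower bound let
$\lambda=(8\|B\|+1)|h|$ and $\eps=\eps(\lambda)$. By Lemma~\ref{lem:reduction},
\[
H-E+hB\ge(1-C\eps)\bH^0+hB_\lambda-|h|\|B\|\Pi^\perp-C\eps\lambda
\ge\min_ihb_i-C\eps\lambda ,
\]
where we used $\frac12\bH^0\ge2|h|\|B\|\Pi^\perp$. Now let $h\to0$.\qed

\subsection{Proof of Theorem \ref{thm:criteria}}
Let $\beta_*\in\Sigma$ have minimal absolute value, and let $\Phi$ be a normalized
ground state in $\cG_{\beta_*}$. The pull-through formula in this representation gives
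\[
\|a(k)\Phi\|^2=\nu(k)^2\|(H^{\beta_*}-E+k)^{-1}B\Phi\|^2=(\alpha\beta_*^2+o(1))/k
\qquad(k\to0).
\]
The reduced density matrix of $\Phi$ on $\cH$ and the modes $k>\tau$ has expectation at
most $E+C\tau$ of $K_\tau$, by \eqref{eq:soft}. Tensored with the soft vacuum, it is a
trial state for $H+\tau\bN$. Therefore
\begin{equation}\label{eq:upper}
\ip{\phi_\tau,(H-E)\phi_\tau}+\tau\ip{\phi_\tau,\bN\phi_\tau}
\le(\alpha\beta_*^2+o(1))\,\tau\log(1/\tau).
\end{equation}

Next let $\Psi$ be a unit vector with $\ip{\Psi,(H-E)\Psi}\le\delta\lambda$, where
$\delta\le1$, and write $\Pi\Psi=\sum_iu_i\otimes\chi_i$. By Lemma~\ref{lem:reduction},
\begin{equation}\label{eq:lowenergy}
\|\Pi^\perp\Psi\|^2+\lambda^{-1}\sum_i\ip{\chi_i,S_{b_i}\chi_i}\le C(\delta+\eps(\lambda)).
\end{equation}
By the triangle inequality,
\[
\Big(\int_{\lambda/e}^\lambda\|a(k)\chi_i\|^2\dd k\Big)^{1/2}
\ge|b_i|\,\|\chi_i\|\Big(\int_{\lambda/e}^\lambda\frac{r^2}k\dd k\Big)^{1/2}
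-\Big(\frac e\lambda\ip{\chi_i,S_{b_i}\chi_i}\Big)^{1/2}.
\]
So the expected number of bosons of $\Psi$ in $(\lambda/e,\lambda)$ is at least
$\alpha\beta_*^2-o(1)$ as $\delta,\lambda\to0$. By \eqref{eq:upper}, this applies to
$\Psi=\phi_\tau$ and all $\lambda=\lambda_j$ between $\tau\log^2(1/\tau)$ and
$1/\log(1/\tau)$. There are $(1+o(1))\log(1/\tau)$ such shells. This proves
\eqref{eq:number}. By Theorem~\ref{thm:main}(i), both (a) and (b) are thus equivalent
to $\beta_*=0$.

If (a) holds, then (c) holds for a constant sequence, by Theorem~\ref{thm:main}(iii).
Conversely, let $\Psi_j$ be unit vectors with $\ip{\Psi_j,H\Psi_j}\to E$. Below, $o(1)$
refers to the limit $j\to\infty$ followed by $\lambda\to0$. By \eqref{eq:lowenergy},
\[
\|(B-B_\lambda)\Psi_j\|_{-,\lambda}=o(1),\qquad
\|B_\lambda\Psi_j\|\ge|\beta_*|-o(1),\qquad\|B_\lambda\Psi_j\|_{+,\lambda}\le C .
\]
For fixed $R$ we obtain $\|F_{R\lambda}B\Psi_j\|\ge|\beta_*|-CR^{-1/2}-o(1)$. Since
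$e^{-t(H-E)}\ge e^{-tR\lambda}F_{R\lambda}$, it follows that
\[
\liminf_{j\to\infty}\ip{B\Psi_j,e^{-t(H-E)}B\Psi_j}\ge\beta_*^2
\qquad\text{for every }t\ge0 .
\]
Hence (c) implies $\beta_*=0$.\qed

\end{document}
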